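\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A renormalization group bound for the correlation length of the Domany-Kinzel cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a large-cell renormalization, free of closure approximations, to study the correlation lengths of the Domany-Kinzel cellular automaton. On the part of the critical line that runs from site to bond directed percolation we prove that $\nu_\perp\ge 5/7$ and $3\nu_\parallel+\nu_\perp\ge5$. The best explicit bounds that we know to follow from earlier rigorous work are $\nu_\perp\ge2/3$ and $\nu_\parallel+\nu_\perp\ge2$. The gain comes from a new inequality that bounds the response of the edge of a cluster by the inverse square of the density.
\end{abstract}

\section{Introduction}

The Domany-Kinzel cellular automaton \cite{dk} is a standard model of the transition between an active and an absorbing state. Its critical exponents are those of directed percolation in $1+1$ dimensions. They are known numerically with great precision, but none has been found exactly and little has been proved about them.

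At time $t$ the sites of the automaton lie at the positions $x\in\mathbb Z+t/2$. The parents of $x$ are the sites $x\pm1/2$ of the previous time. Independently of the other sites, $x$ is occupied with probability $0$, $p_1$ or $p_2$ when it has zero, one or two occupied parents.

In the absorbing phase a single seed at the origin dies out, and its descendants define two correlation lengths \cite{dst},
\begin{align}
1/\xi_\perp&=-\limsup_{k\to\infty}k^{-1}\ln P(\text{some descendant has position}\ge k),\\
1/\xi_\parallel&=-\limsup_{t\to\infty}t^{-1}\ln P(\text{there is a descendant at time } t).
\end{align}
At a distance $\varepsilon$ from the critical line one expects $\xi_\perp\sim\varepsilon^{-\nu_\perp}$ and $\xi_\parallel\sim\varepsilon^{-\nu_\parallel}$.

Tom\'e and de Oliveira \cite{to} estimated $\nu_\perp$ with a real space renormalization group (RG) in which a cell is occupied when at least one of its sites is. With cells of two sites and cluster approximations for the stationary state they found $\nu_\perp=1.013$. The series expansions of Jensen \cite{jensen} later gave $\nu_\perp=1.096854(4)$ and $\nu_\parallel=1.733847(6)$. Neither method comes with a proved error bound.

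On the rigorous side, Durrett and Tanaka \cite{dt} obtained several scaling inequalities. The argument of Chayes, Chayes, Fisher and Spencer \cite{ccfs}, applied to a space-time box, gives $\nu_\parallel+\nu_\perp\ge2$. This becomes a bound on $\nu_\perp$ once one knows how fast a critical cluster spreads. For bond percolation, Duminil-Copin, Tassion and Teixeira \cite{dtt} showed that the width at time $t$ is at least of order $t^{2/5}$, which leads to $\nu_\perp\ge4/7$. A recent preprint of Spece \cite{spece} raises the power to slightly more than $1/2$. This leads to $\nu_\perp\ge2/3$, with a further gain that is not made explicit. We know of no better bound.

Here we keep the cell rule of \cite{to}, but we apply it once to a large cell, as in \cite{rsk}, and replace the approximations by inequalities. We bound the relevant eigenvalue in two ways. One bound is of the type of \cite{ccfs} and is strong when the density is low. The other is new and is strong when the density is high. The unknown density cancels in a product of the two.

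We prove that, near any critical point with $p_1\le p_2\le p_1(2-p_1)$,
\begin{equation}
\xi_\perp\ge c\,\varepsilon^{-5/7}\,|\ln\varepsilon|^{-13/7}. \label{main}
\end{equation}
This statement does not assume that exponents exist. When they do, it gives $\nu_\perp\ge5/7$, and we also obtain $3\nu_\parallel+\nu_\perp\ge5$. The arc covered includes site percolation ($p_2=p_1$) and bond percolation ($p_2=p_1(2-p_1)$). The improvement concerns what can be proved about $\nu_\perp$. We do not sharpen the series estimate, which lies well above our bound.

\section{RG transformation}

Join each site to its two parents by bonds. Let sites be open with probability $s$ and bonds with probability $q$, all independently. A path is a sequence of sites on consecutive time levels joined by bonds. We call it \emph{open} if its bonds and its interior sites are open, with no condition on its two ends. Declare a site at time $t\ge1$ occupied if it is open and is joined by an open path to a site occupied at time $0$. This produces the automaton with
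\begin{equation}
p_1=sq,\qquad p_2=sq(2-q),
\end{equation}
and $0<s,q\le1$ covers the region $0<p_1\le p_2\le p_1(2-p_1)$. We write $\rho_t$ for the density at time $t$ when all sites are initially occupied.

Two paths that exchange their order must share a site. Hence the pointwise maximum and minimum of two open paths between the same levels are open paths. We refer to these facts as \emph{planarity}. We say that a bond lies weakly to the left of a path when both of its ends do, and similarly for the right.

Let $S_u$ be the half-line $x\le u$ on level $0$. The right edge $r_t$ is the largest position on level $t$ joined to $S_0$ by an open path. It obeys $r_{t+1}\le r_t+1/2$, and its left tail is exponential because paths that are far apart are open independently.

A cell is specified by an integer width $b$ and a number of time steps $\ell\ge2$. Let $T_v$ be the half-line $x\ge v$ on level $\ell$. It counts as reached when at least one of its sites is reached, that is, when $r_\ell\ge v$. Let $N$ be the number of reached $T_v$ among the $b$ positions $0<v\le b$ of level $\ell$. The renormalized probability and its derivative are
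\begin{equation}
p'=\frac{\langle N\rangle}{b},\qquad \lambda=\Big(s\frac{\partial}{\partial s}+q\frac{\partial}{\partial q}\Big)p'.
\end{equation}
The number $\lambda$ plays the role of the relevant eigenvalue. Its relation to $\xi_\perp$ will be proved in section 5.

Call a site on level $t$, $0<t<\ell$, a \emph{bottleneck} for $(u,v)$ if $S_u$ is joined to $T_v$ and every open path joining them passes through that site. A level contains at most one bottleneck for a given pair. Define
\begin{equation}
J_t=\sum_{0<v\le b}P\big(\text{level $t$ contains a bottleneck for }(0,v)\big).
\end{equation}
The reflection $(x,t)\to(v-x,\ell-t)$ exchanges $S_0$ and $T_v$, so that $J_t=J_{\ell-t}$.

Each event $r_\ell\ge v$ depends on finitely many variables, and Russo's formula \cite{russo} gives $s\,\partial_s\langle N\rangle=\sum_tJ_t$. In the same way $q\,\partial_q\langle N\rangle$ counts the bonds used by all the open paths. There is at most one such bond between two consecutive levels. Its upper end is a bottleneck, except in the last layer, where its lower end is. Therefore
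\begin{equation}
b\lambda\le3\sum_{t=1}^{\ell-1}J_t. \label{russo}
\end{equation}

\section{Bounds on the eigenvalue}

\subsection*{A monotonicity property}

We first show that the extinction of the sites to the left of a given site pushes its leftmost path to the right. The property and the Markov chain proof are adapted from van den Berg, H\"aggstr\"om and Kahn \cite{bhk1,bhk2}. They showed that in the contact process the two sides of an occupied site are negatively correlated.

In this subsection only, we work on levels $0,\dots,m$ and let each site have its own positive probability of being open, equal to $1$ on level $m$. A path is open when all its sites and bonds are. This covers paths read upwards or downwards, with or without a condition on the starting site. A set of starting sites \emph{dies} if no open path joins it to level $m$.

Fix a starting site $x$ and a finite set $X$ of starting sites to its left. Let $E$ be the event that $x$ does not die, and on $E$ let $\Lambda$ be the leftmost open path from $x$ to level $m$. We claim that, \emph{for every function $g$ that does not increase when a path moves to the right,}
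\begin{equation}
\langle g(\Lambda)\,1_{\{X\text{ dies}\}}\mid E\rangle\le\langle g(\Lambda)\mid E\rangle\,P(X\text{ dies}\mid E). \label{push}
\end{equation}

Let $\mathcal D$ consist of $X$ and of all sites reached by an open path from $X$ followed by one open bond. The event $\mathcal D=D$ depends only on the sites of $D$ and the bonds leaving them. The set $X$ dies exactly when $D$ contains no site of level $m$. In that case an open path from $x$ to level $m$ must avoid $D$, since otherwise $X$ would survive. Given $\mathcal D=D$ and $E$, the law of $\Lambda$ is therefore the law $\mu_D$ of the leftmost open path avoiding $D$ in an unconditioned configuration, given that such a path exists. By planarity a path from $x$ avoids $D$ exactly when it lies strictly to the right of $D$. It is enough to show that $\mu_D$ lies stochastically to the right of $\mu_\emptyset$.

Consider the following Markov chain on the paths from $x$ to level $m$ that avoid $D$. Given $\gamma$, draw a fresh configuration, open all the sites and bonds of $\gamma$, and let $\gamma'$ be the rightmost open path. Then draw another configuration, open $\gamma'$, and let $\gamma''$ be the leftmost open path avoiding $D$.

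The event that $\gamma$ is the leftmost path involves only the variables weakly to the left of $\gamma$. Once $\gamma$ is open, the rightmost path involves only those weakly to its right. The first half-step thus carries the law of the leftmost path into that of the rightmost path, and by the same argument the second carries it back. Hence $\mu_D$ is stationary. The chain converges to $\mu_D$ because, from any state, it jumps with positive probability to the leftmost lattice path avoiding $D$.

Now run the chains for $D$ and for $\emptyset$ with the same configurations, from paths $\gamma_1\ge\gamma_2$ respectively. The path $\max(\gamma_2',\gamma_1)$ is open in the first chain, since its parts off $\gamma_1$ are also off $\gamma_2$. Thus $\gamma_1'\ge\gamma_2'$. Likewise $\min(\gamma_1'',\gamma_2')$ is open in the second chain, so that $\gamma_1''\ge\gamma_2''$. The order is preserved for all times, and (\ref{push}) follows.

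\subsection*{The high density bound}

We now prove that, \emph{for all $s,q,b$ and $0<t<\ell$,}
\begin{equation}
J_t\le\frac{s}{\rho_t\,\rho_{\ell-t}}. \label{high}
\end{equation}

For a site $z$ of level $t$, let $a(z)$ be the leftmost position on level $0$ joined to $z$, with $a(z)=+\infty$ if there is none. Let $d(z)$ be the rightmost position on level $\ell$ joined to $z$, with $d(z)=-\infty$ if there is none or if $z$ is closed. The function $a$ depends on the lower half of the configuration, below level $t$. The function $d$ depends on the upper half, in which we include the sites of level $t$. The two halves are independent.

The \emph{backbone} is the set of $z$ for which both $a(z)$ and $d(z)$ are finite. It is translation invariant, has finite range of dependence, and has density
\begin{equation}
\sigma=\rho_t\,\rho_{\ell-t}/s>0.
\end{equation}
By planarity $a$ and $d$ are nondecreasing along the backbone.

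Fix a site $x$ of level $t$. If it belongs to the backbone, let $x_-<x<x_+$ be its neighbors in the backbone and put
\begin{equation}
G=a(x_+)-a(x),\qquad H=d(x)-d(x_-).
\end{equation}
Otherwise put $G=H=0$. The site $x$ is a bottleneck for $(u,v)$ exactly when it is the only site of its level with $a\le u$ and $d\ge v$. This means that it is in the backbone and that
\begin{equation}
a(x)\le u<a(x_+),\qquad d(x_-)<v\le d(x). \label{bott}
\end{equation}
There are $GH$ such pairs. Translation invariance turns a sum over $x$ at fixed $u$ into a sum over $u$ at fixed $x$, and so
\begin{equation}
J_t\le\sum_{v}P\big(\text{level $t$ contains a bottleneck for }(0,v)\big)=\langle GH\rangle, \label{GH}
\end{equation}
where the sum now runs over all $v$. For a given $u$, exactly one backbone site satisfies the first condition in (\ref{bott}). The same exchange of sums then gives $\langle G\rangle=1$, and similarly $\langle H\rangle=1$.

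We next show that $G$ and $H$ are negatively correlated when $x$ is in the backbone. Let $\langle\cdot\rangle_-$ be the average over the lower half given that $a(x)$ is finite. Let $\langle\cdot\rangle_+$ be the average over the upper half given that $d(x)$ is finite.

Fix the upper half, and with it the sets
\[
Y=\{z>x:d(z)>-\infty\},\qquad X_v=\{z<x:d(z)\ge v\}.
\]
Each $X_v$ is finite. Reading paths downwards, we have
\begin{equation}
G=\min_{z\in Y}a(z)-a(x),\qquad H=\sum_{v\le d(x)}1_{\{X_v\text{ dies}\}}.
\end{equation}
Suppose that the leftmost open path $\Lambda$ from $x$ down to level $0$ equals $\gamma$, so that $a(x)=\gamma(0)$. If an open path from $Y$ reaches $\gamma$, then $G=0$. Hence $G$ equals
\begin{equation}
\Big(\min_{z\in Y}a(z)-\gamma(0)\Big)\,1_{\{\text{all sites reached from $Y$ are strictly to the right of }\gamma\}}. \label{gdef}
\end{equation}
This quantity involves only the sites strictly to the right of $\gamma$ and the bonds going down from them. The events $\{\Lambda=\gamma\}$ and $\{\Lambda=\gamma,\ X_v\text{ dies}\}$ involve only the variables weakly to the left of $\gamma$.

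In the averages of $G$ and of $G\,1_{\{X_v\text{ dies}\}}$ we may therefore replace $G$ by $g(\Lambda)$, where $g(\gamma)$ is the unconditioned average of (\ref{gdef}). The quantity (\ref{gdef}) is nonnegative and does not increase when $\gamma$ moves to the right. Applying (\ref{push}) and summing over $v$, we get
\begin{equation}
\langle GH\rangle_-\le\langle G\rangle_-\langle H\rangle_-. \label{neg1}
\end{equation}

The right hand side is the average of $G_1H_2$, where $G_1$ and $H_2$ are computed with two independent lower halves and a common upper half. Fix these two lower halves, with functions $a_1$ and $a_2$, and put
\[
Y_u=\{z>x:a_1(z)\le u\},\qquad X=\{z<x:a_2(z)<\infty\}.
\]
Each $Y_u$ is finite. Reading paths upwards from open starting sites, we have
\begin{equation}
G_1=\sum_{u\ge a_1(x)}1_{\{Y_u\text{ dies}\}},\qquad H_2=d(x)-\max_{z\in X}d(z).
\end{equation}
This is the mirror image of the previous situation, with the rightmost path from $x$ in place of $\Lambda$. It follows that
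\begin{equation}
\langle G_1H_2\rangle_+\le\langle G_1\rangle_+\langle H_2\rangle_+. \label{neg2}
\end{equation}

Average (\ref{neg1}) over the upper half and (\ref{neg2}) over the two lower halves. The result is that, given that $x$ is in the backbone, the mean of $GH$ is at most the product of the means of $G$ and $H$. Each of these two means equals $1/\sigma$. Thus $\langle GH\rangle\le\sigma\cdot\sigma^{-2}$, which proves (\ref{high}).

\subsection*{The low density bound}

The second bound is the argument of \cite{ccfs}, refined as in \cite{os} so that only sites which can be occupied are counted. Assume $p_2<1$ and let
\begin{equation}
Q(b)=P\Big(\max_{t\le\ell}r_t\ge b\Big).
\end{equation}
A bottleneck for $(0,v)$ at $x\ge b$ requires $r_t\ge b$. One at $x\le-b$, with $v>0$, requires $r_{\ell-t}\ge b$ in the reflected configuration. The sites with $|x|\ge b$ therefore contribute at most $2bQ(b)$ to $J_t$. Let $K_t=\max(J_t-2bQ(b),0)$, so that $K_t=K_{\ell-t}$.

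Run the automaton from $S_0$, and let $M_t$ be the mean of $N$ given the history up to time $t$. It is a function of the occupied set at time $t$. As $M_t$ is a martingale and $0\le N\le b$, the numbers $V_t=\langle(M_t-M_{t-1})^2\rangle$ obey
\begin{equation}
\sum_{t=1}^{\ell-1}V_t\le b^2/4. \label{sumV}
\end{equation}

Given the history up to time $t-1$, the sites of level $t$ are occupied independently, with probabilities $\pi_x\in\{0,p_1,p_2\}$. Let $I_x$ be the conditional mean of the change in $M_t$ when $x$ is switched from empty to occupied. The conditional mean number of $v\in(0,b]$ for which $x$ is a bottleneck for $(0,v)$ is $\pi_xI_x$.

The conditional covariance of $M_t$ with the occupation of $x$ is $\pi_x(1-\pi_x)I_x$. Bessel's inequality then gives $\langle\sum_x\pi_x(1-\pi_x)I_x^2\rangle\le V_t$. There are at most $2b$ sites with $|x|<b$, and $\langle\pi_x\rangle\le\rho_t$. By the Cauchy-Schwarz inequality,
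\begin{equation}
K_t^2\le\Big\langle\sum_{|x|<b}\pi_x\Big\rangle\Big\langle\sum_x\pi_xI_x^2\Big\rangle\le\frac{2b\,\rho_t\,V_t}{1-p_2}. \label{low}
\end{equation}

\subsection*{Elimination of the density}

Multiply (\ref{high}) by (\ref{low}) at time $t$ and by (\ref{low}) at time $\ell-t$. The densities cancel and we are left with
\begin{equation}
K_t^5\le\frac{4b^2}{(1-p_2)^2}\,V_tV_{\ell-t}.
\end{equation}
H\"older's inequality and (\ref{sumV}) give $\sum_t(V_tV_{\ell-t})^{1/5}\le\ell^{3/5}(b^2/4)^{2/5}$. Inserting this in (\ref{russo}), we obtain
\begin{equation}
\lambda\le3(1-p_2)^{-2/5}\,\ell^{3/5}\,b^{1/5}+6\ell\,Q(b), \label{eigen}
\end{equation}
which holds for every cell, at or away from the critical line.

\section{Renormalization algorithm}

We now choose a cell for which $Q(b)$ is negligible while $p'$ is not. Throughout this section the parameters are those of a critical point $(s_c,q_c)$. We use only that $0<p_1\le p_2<1$ there, and that it is a limit of points $(s,q)$ at which a seed survives with positive probability. The letters $c$ and $C$ denote positive constants that depend only on this point.

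Filling the half-line behind $r_t$ shows that the later increments $r_{t+m}-r_t$ are bounded above by a copy of the process $r_m$ that is independent of the past. The same holds when $t$ is a stopping time.

This has the standard consequence \cite{durrett} that $\langle r_m\rangle\ge0$ for all $m$. Indeed, suppose that $\langle r_m\rangle<0$. Then $\langle\max(r_m,-A)\rangle<0$ for some $A$. This mean is a polynomial in $s$ and $q$, so it stays negative at nearby points. At those points the law of large numbers gives $r_{jm}\to-\infty$ as $j\to\infty$, and by symmetry the left edge tends to $+\infty$. A seed then dies out, which is a contradiction.

Write $r^+=\max(r,0)$. Let $L$ be a positive integer and suppose that
\begin{equation}
\langle r_m^+\rangle\le L\qquad\text{for all }m\le\ell. \label{cell}
\end{equation}
Since $\langle r_m\rangle\ge0$, the negative part of $r_m$ also has mean at most $L$. We claim that \emph{(\ref{cell}) implies}
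\begin{equation}
Q(12kL)\le2^{-k}\quad(k=1,2,\dots)\qquad\text{and}\qquad\ell\le CL^2. \label{tail}
\end{equation}

To prove the first inequality, let $\Gamma$ be the rightmost open path from $S_{8L}$ to level $\ell$. At each time it is bounded by the right edge started from $S_{8L}$, and at time $\ell$ it equals that edge. Markov's inequality gives, for each fixed $t\le\ell$,
\begin{equation}
P\big(\Gamma(t)\le12L,\ \Gamma(\ell)\ge4L\big)\ge1/2.
\end{equation}
The event $\Gamma=\gamma$ involves only the variables weakly to the right of $\gamma$. Resampling these variables produces a second configuration that has the original law and is independent of $\Gamma$. Let $\tau$ be the first time at which its right edge, started from $S_0$, reaches $12L$. By independence, with probability at least $Q(12L)/2$ we have $\tau\le\ell$, $\Gamma(\tau)\le12L$ and $\Gamma(\ell)\ge4L$.

On this event either $\Gamma$ starts in $S_0$, or an open path of the second configuration runs from $S_0$ to $\Gamma$. Up to its first meeting with $\Gamma$, that path uses only variables that were not resampled. In both cases $r_\ell\ge4L$ in the original configuration. Thus $Q(12L)/2\le P(r_\ell\ge4L)\le1/4$. The edge advances by at most $1/2$ per step, so it does not overshoot integer positions. Restarting it at its first passages through the multiples of $12L$ gives $Q(12kL)\le2^{-k}$.

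The second inequality in (\ref{tail}) says that the edge spreads at least diffusively. For bond percolation more is shown in \cite{spece}, but we need it on the whole arc. Let $Z_t$ be the mean of $r_\ell$ given the history up to time $t<\ell$. Given the history up to time $t-1$, let $x$ be the right child of the rightmost occupied site. It is occupied with probability $p_1$, independently of the other sites of level $t$. All the other occupied sites lie at or to the left of $x-1$.

Occupying $x$ raises $Z_t$ by at least $1$, by an argument of Durrett \cite{durrett}. The gain in $r_\ell$ is the positive part of the difference between the rightmost position reached from $x$ and that reached from the other sites. It is smallest when the other sites fill the half-line up to $x-1$. In that case its mean is $1$, by translation invariance.

Average first over the state of $x$ and then, with Jensen's inequality, over the other sites. For $\kappa>0$ this gives
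\begin{equation}
\langle e^{\kappa Z_t}\rangle\ge\psi(\kappa)\langle e^{\kappa Z_{t-1}}\rangle,\qquad\psi(\kappa)=p_1e^{(1-p_1)\kappa}+(1-p_1)e^{-p_1\kappa},
\end{equation}
because $\psi$ is increasing for positive arguments. Take $\kappa=1/(24L)$. Since $Z_0=\langle r_\ell\rangle\ge0$, Jensen's inequality and the bound on $Q$ yield
\begin{equation}
\psi(\kappa)^{\ell-1}\le\langle e^{\kappa r_\ell}\rangle\le\sum_{k\ge0}e^{(k+1)/2}\,2^{-k}<10.
\end{equation}
As $\ln\psi(\kappa)\ge c\kappa^2$ for $0\le\kappa\le1$, we conclude that $\ell\le CL^2$. This proves (\ref{tail}).

The cell is now chosen as follows. Given a large $L$, let $\ell$ be the largest integer satisfying (\ref{cell}), which is finite by (\ref{tail}). Let
\begin{equation}
k=\lceil4\log_2L\rceil,\qquad b=12kL.
\end{equation}
Since $\langle r_{\ell+1}^+\rangle>L$ and the edge advances by at most $1/2$ per step, we have $\ell\ge2L$ and $\langle r_\ell^+\rangle>L-1/2$. Moreover $Q(b)\le L^{-4}$. Using $N\ge\min(r_\ell^+,b)$ and $r_\ell\le\ell/2$, we find at the critical point
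\begin{equation}
\langle N\rangle\ge\langle r_\ell^+\rangle-\tfrac12\ell\,Q(b)\ge L-1. \label{Nc}
\end{equation}

\section{Results}

Keep this cell fixed and move into the absorbing phase along the line $(s,q)=e^{-\Delta}(s_c,q_c)$. Both $Q(b)$ and $p_2$ decrease along it. Thus (\ref{eigen}) gives
\begin{equation}
-\frac{d\langle N\rangle}{d\Delta}=b\lambda\le C\ell^{3/5}(L\ln L)^{6/5}.
\end{equation}
By (\ref{Nc}) we still have $\langle N\rangle\ge3L/4-1$ as long as
\begin{equation}
\Delta\le\Delta_L=c\,\ell^{-3/5}L^{-1/5}(\ln L)^{-6/5}, \label{window}
\end{equation}
with $c$ small enough. Now $N\le b$ always, and $N\le L/4+1/2$ unless $r_\ell\ge L/4$. For $\Delta\le\Delta_L$ and large $L$ it follows that
\begin{equation}
P(r_\ell\ge L/4)\ge\frac{L}{4b}=\frac1{48k}.
\end{equation}

At most $\ell^2$ pairs of end points can realize this event. Hence there is a displacement $h\ge L/4$ such that a seed at the origin occupies the position $h$ at time $\ell$ with probability at least $s/(48k\ell^2)$. For large $L$ this exceeds $L^{-5}$. Repeating the event in $j$ successive time intervals, the seed occupies $jh$ at time $j\ell$ with probability at least $L^{-5j}$. From the definitions of the correlation lengths,
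\begin{equation}
\xi_\perp\ge\frac{L}{20\ln L},\qquad\xi_\parallel\ge\frac{\ell}{5\ln L}\qquad(\Delta\le\Delta_L). \label{xi}
\end{equation}

The direction of approach does not matter. On the line above, each $p_i$ is at most $e^{-\Delta}$ times its critical value, and $p_1\le p_2$. Any automaton within a distance $\varepsilon$ of the critical point therefore dominates, under the usual coupling by uniform random variables, the one with $\Delta=C\varepsilon$.

Since $\ell\le CL^2$, we have $\Delta_L\ge cL^{-7/5}(\ln L)^{-6/5}$. We may thus take $L$ to be the integer part of a small multiple of $\varepsilon^{-5/7}|\ln\varepsilon|^{-6/7}$. Then (\ref{xi}) gives the main result: \emph{for every critical point with $p_1\le p_2\le p_1(2-p_1)$ there is $c>0$ such that, at all points of the absorbing phase within a small distance $\varepsilon$ of it,}
\[
\xi_\perp\ge c\,\varepsilon^{-5/7}|\ln\varepsilon|^{-13/7}.
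\]

At distances $\varepsilon=c\Delta_L$, which tend to zero as $L$ grows, (\ref{window}) and (\ref{xi}) also give
\begin{equation}
\xi_\parallel^3\,\xi_\perp\ge c\,\varepsilon^{-5}|\ln\varepsilon|^{-10}.
\end{equation}
Furthermore $\xi_\perp\le\xi_\parallel/2$, because a descendant needs a time $2k$ to reach the position $k$. Whenever the exponents exist we therefore have
\begin{equation}
\nu_\perp\ge\frac57,\qquad3\nu_\parallel+\nu_\perp\ge5,\qquad\nu_\parallel\ge\frac54.
\end{equation}

Table 1 compares the first of these with earlier values. If (\ref{high}) is dropped and $\rho_t\le1$ is used in (\ref{low}), the window (\ref{window}) shrinks to $(\ell L)^{-1/2}$, up to logarithms. This returns $\nu_\parallel+\nu_\perp\ge2$ and $\nu_\perp\ge2/3$, so the whole gain is due to (\ref{high}).

Any better bound on the spreading can be inserted in (\ref{window}). For critical bond percolation, Theorem 5 of the preprint \cite{spece} implies that the variance of $r_t$ is at least $ct^{1+\delta}$ for some $\delta>0$. By \cite{dtt} this variance is of the order of $\langle r_t^+\rangle^2$. Granting these results, $\ell\le CL^{2/(1+\delta)}$ and
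\begin{equation}
\nu_\perp\ge\frac{5(1+\delta)}{7+\delta}>\frac57.
\end{equation}
For every $\delta$ this exceeds the bound $2(1+\delta)/(3+\delta)$ obtained without (\ref{high}).

The high density bound also has a consequence in the active phase. Let $\alpha=\lim\langle r_\ell\rangle/\ell$ be the edge speed and $\rho=\lim\rho_t\le\rho_t$ the stationary density. Sum Russo's formula over all $v$, use $\langle GH\rangle\le s/\rho^2$ in (\ref{GH}), and divide by $\ell$. At fixed $q$, and for $s_1<s_2$ in the active phase, we obtain
\begin{equation}
\alpha(s_2)-\alpha(s_1)\le\int_{s_1}^{s_2}\frac{ds}{\rho(s)^2}.
\end{equation}

\section{Conclusion}

We have bounded the relevant eigenvalue of a large-cell RG transformation of the Domany-Kinzel automaton without approximating its stationary state. The bound proves that $\nu_\perp\ge5/7$ and $3\nu_\parallel+\nu_\perp\ge5$ on the critical arc between site and bond directed percolation. It rests on a negative correlation between the two sides of a backbone site, which limits the number of bottlenecks when the density is high.

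The bound remains short of the numerical value $1.0969$, and we have not proved $\nu_\perp\ge1$. The proof also leaves out the two ends of the critical line, $p_2<p_1$ and $p_2>p_1(2-p_1)$, where the automaton has no representation by independent sites and bonds. An explicit superdiffusive bound for the critical edge would raise $5/7$ directly through (\ref{window}).

\begin{center}
\textbf{Table 1}

\medskip
\begin{tabular}{lll}
method & $\nu_\perp$ & status\\ \hline
two-site cell RG \cite{to} & $1.013$ & estimate\\
series expansions \cite{jensen} & $1.096854(4)$ & estimate\\
\cite{ccfs} combined with \cite{dtt} & $\ge4/7$ & bound, bond point\\
\cite{ccfs} combined with \cite{spece} & $>2/3$ & bound, bond point\\
present work & $\ge5/7$ & bound, site to bond arc\\
present work combined with \cite{spece} & $>5/7$ & bound, bond point
\end{tabular}
\end{center}

\noindent Table 1. Estimates of the spatial correlation length exponent and lower bounds for it.

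\end{document}
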